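\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Cc}{C^\infty_{\mathrm c}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Opq}{\operatorname{Op}_{\mathrm{qh}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\HWF}{\operatorname{HWF}}
\newcommand{\qWF}{\mathop{\mathrm{qh\text{-}WF}}\nolimits^2}
\newcommand{\jb}[1]{\langle #1\rangle}

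\title{Spacetime singularities for the Schr\"odinger equation through time-slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Fujii and Ito (2026) described the \textit{quasi-homogeneous wave front set}
of a solution to the Schr\"odinger equation, with a time-dependent short-range metric
and a sublinear potential, by means of the free solution and,
in dimension one, of the \textit{homogeneous wave front set} of the initial state.
We give short proofs of both of their theorems under the original hypotheses.
An elliptic estimate first eliminates the variable dual to time.
The first theorem then follows from one propagation estimate for a compactly supported
Hamiltonian that is integrable in time,
and the second from an exact formula for a time average along the free flow.
\end{abstract}

\tableofcontents

\section{Settings and results}

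\subsection{Introduction}

Let $d\ge1$. This note concerns the singularities, in the variables $(t,x)\in\R^{1+d}$ jointly,
of the solution to
\begin{equation}
\partial_tu=-\ii H(t)u,\quad u(0)=\phi\in\mathcal S'(\R^d),
\label{eq:S}
\end{equation}
where
\[
H(t)=\tfrac12p_ia_{ij}(t,x)p_j+V(t,x),\quad p_i=-\ii\partial_{x_i},
\]
and repeated indices are summed.
The solution will be compared with $u_K(t)=\ee^{-\ii tK}\phi$, where $K=\tfrac12p^2$.

Singularities of this kind were studied by Boutet de Monvel~\cite{B} and Lascar~\cite{L},
later by Szeftel~\cite{S} in the presence of an obstacle,
and by Gell-Redman--Gomes--Hassell~\cite{GGH} for compactly supported perturbations.
Fujii--Ito~\cite{FI} recently proved that, at non-trapping points,
the quasi-homogeneous wave front sets of $u$ and $u_K$ correspond under the classical scattering data.
They also related the latter set to the homogeneous wave front set of $\phi$.
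These are Theorems~\ref{thm:1} and \ref{thm:2} below.
Ito--Tagawa~\cite{IT} treated harmonic oscillators by the same method.
For the singularities of a single time-slice the corresponding characterization is older,
and is due to Hassell--Wunsch~\cite{HW} and Nakamura~\cite{N2};
see Kato--Ogawa--Yoneyama~\cite{KOY} for a wave packet approach to time-dependent coefficients.

Our purpose is to simplify the proofs in \cite{FI}, which are the only ones we know of.
There the first theorem is obtained by solving a Heisenberg equation to all orders
on the phase space of spacetime. This requires a long analysis of an $h$-dependent flow,
based on classical Mourre-type estimates.
The second theorem uses a partition of unity adapted to the free flow.
We replace these arguments by three observations.
\begin{enumerate}
\item
The equation determines the variable $\tau$ dual to $t$.
Hence the wave front set can be tested by operators in $x$ alone, and $t$ becomes a parameter.
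\item
In the interaction picture a non-trapped orbit stays in a compact set.
We cut off the Hamiltonian near this set \emph{before} considering any flow.
What is left is integrable in time together with all its derivatives,
so that Gr\"onwall's inequality and dominated convergence settle the classical mechanics.
A single energy estimate, symmetric in its two endpoints, then gives both implications
of Theorem~\ref{thm:1}, and no higher transport equations are solved.
\item
For $d=1$, an operator testing the homogeneous wave front set of $\phi$ is exactly a time integral
of operators testing the time-slices of $u_K$.
\end{enumerate}

Several ingredients are borrowed.
The use of the interaction picture is Nakamura's idea~\cite{N2},
and our path from $u(t)$ to $u_K(t)$ is that of \cite{FI}, reparametrized.
For the free solution the first observation is \cite[Lemma~4.1]{FI};
the point here is to prove it for $u$ and to use it for the first theorem.
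Cutting a perturbation off at distances proportional to time is a classical device of
scattering theory, see \cite{DG}, and iteration over nested cut-offs is familiar from
propagation of singularities.
The third observation is a symbolic form of the change of variables behind the
one-dimensional local smoothing identity of Kenig--Ponce--Vega~\cite{KPV}.
The only results used without proof are the well-posedness of \eqref{eq:S}
and the textbook facts on the Weyl calculus listed in Section~\ref{sec:calc}.

\subsection{Assumptions}

The hypotheses are those of \cite{FI}. We write $\jb x=(1+|x|^2)^{1/2}$.

\begin{assumption}\label{ass}
The functions $a_{ij}$ and $V$ are smooth and real on $\R^{1+d}$,
and $(a_{ij})$ is everywhere symmetric and positive definite.
For some $\epsilon>0$ and all $l,\alpha$,
\[
|\partial_t^l\partial_x^\alpha(a_{ij}-\delta_{ij})|\le C_{l\alpha}\jb x^{-1-\epsilon-|\alpha|},\quad
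|\partial_t^l\partial_x^\alpha V|\le C_{l\alpha}\jb x^{1-\epsilon-|\alpha|}.
\]
\end{assumption}

For an integer $k\ge0$ let $\Sigma(k)$ be the space of $f$ with $x^\alpha p^\beta f\in L^2(\R^d)$
for $|\alpha|+|\beta|\le k$, and let $\Sigma(-k)$ be its dual.
Every $\phi\in\mathcal S'(\R^d)$ lies in some $\Sigma(-k)$,
and \eqref{eq:S} then has a unique solution
\begin{equation}
u\in C(\R;\Sigma(-k))\cap C^1(\R;\Sigma(-k-2)).
\label{eq:reg}
\end{equation}
This well-posedness, by which $u$ is defined, is part of the setting of \cite{FI},
where it is quoted from Yajima~\cite{Y}.

\subsection{Wave front sets}

The superscript $\mathrm W$ denotes the Weyl quantization, and $h\in(0,1]$.
The following sets were introduced by Lascar~\cite{L} and Nakamura~\cite{N1}, respectively.
We use the semiclassical formulation of \cite{FI}.

\begin{definition}
\begin{enumerate}
\item
Let $v\in\mathcal S'(\R^{1+d})$. A point $(s,y,\sigma,\eta)$ with $(\sigma,\eta)\ne0$ lies outside the
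\textit{quasi-homogeneous wave front set} $\qWF(v)$ if some $q\in\Cc(\R^{2(1+d)})$,
nonzero at that point, satisfies
\[
\|q^{\mathrm W}(t,x,h^2p_t,hp_x)v\|_{L^2(\R^{1+d})}=\mathcal O(h^\infty).
\]
\item
Let $\phi\in\mathcal S'(\R^d)$. A point $(y,\eta)\ne0$ lies outside the
\textit{homogeneous wave front set} $\HWF(\phi)$ if some $c\in\Cc(\R^{2d})$,
nonzero at that point, satisfies
\[
\|c^{\mathrm W}(hx,hp_x)\phi\|_{L^2(\R^d)}=\mathcal O(h^\infty).
\]
\end{enumerate}
\end{definition}

As in \cite{FI}, we make $u$ tempered by replacing $H$ with $K+\chi_0(t)(H-K)$, where
$\chi_0\in\Cc(\R;[0,1])$ equals $1$ on an open interval containing all the times under discussion.
Assumption~\ref{ass} is preserved, and $u$ is unchanged on that interval.
Proposition~\ref{prop:slice} will show that the choice of $\chi_0$ is immaterial.
Since $\ee^{-\ii tK}$ has norm $\mathcal O(\jb t^k)$ on $\Sigma(\pm k)$, we now have
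\begin{equation}
\|u(t)\|_{\Sigma(-k)}\le C\jb t^k\quad\text{for }t\in\R.
\label{eq:growth}
\end{equation}

\subsection{Classical scattering data}

Given $(s,y,\eta)\in\R^{1+2d}$, let $(x(\mu),\xi(\mu))$ be the orbit of the frozen Hamiltonian
$\tfrac12a_{ij}(s,x)\xi_i\xi_j$ that starts from $(y,\eta)$ at $\mu=0$.
We write $(s,y,\eta)\in\Omega_\pm$, and call the point \textit{forward}/\textit{backward non-trapping},
if $|x(\mu)|\to\infty$ as $\mu\to\pm\infty$. This forces $\eta\ne0$. Set
\begin{equation}
\gamma(\mu)=\bigl(x(\mu)-\mu\xi(\mu),\,\xi(\mu)\bigr).
\label{eq:gamma}
\end{equation}
The next fact is well known \cite{N2}, and we recall its proof.

\begin{lemma}\label{lem:data}
For $(s,y,\eta)\in\Omega_\pm$ the limit $(x_\pm,\xi_\pm)=\lim_{\mu\to\pm\infty}\gamma(\mu)$ exists,
and $\Gamma=\overline{\{\gamma(\mu);\ \pm\mu\ge0\}}$ is a compact subset of $\{\xi\ne0\}$.
\end{lemma}

\begin{proof}
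Conservation of energy gives $C^{-1}\le|\xi(\mu)|\le C$. By the Hamilton equations
\[
\tfrac{\dd^2}{\dd\mu^2}|x|^2=2|a(s,x)\xi|^2+\mathcal O(\jb x^{-1-\epsilon}),
\]
which exceeds a positive constant for large $\pm\mu$. Hence $|x(\mu)|\ge|\mu|/C$ for large $\pm\mu$.
It follows that $\dot\xi=\mathcal O(|\mu|^{-2-\epsilon})$ and
$\dot x-\xi=\mathcal O(|\mu|^{-1-\epsilon})$, so $\dot\gamma$ is integrable.
\end{proof}

\subsection{The main results}

The following are Theorems~1.12 and 1.16 and Corollary~1.18 of \cite{FI}.

\begin{theorem}\label{thm:1}
Let Assumption~\ref{ass} hold, and let $\phi\in\mathcal S'(\R^d)$.
If $(s,y,\eta)\in\Omega_\pm$ and $\pm s<0$, then
\[
\bigl(s,y,-\tfrac12a_{ij}(s,y)\eta_i\eta_j,\eta\bigr)\in\qWF(u)
\iff
\bigl(s,x_\pm,-\tfrac12\xi_\pm^2,\xi_\pm\bigr)\in\qWF(u_K).
\]
\end{theorem}

\begin{theorem}\label{thm:2}
Let $\phi\in\mathcal S'(\R^d)$, $(s,y)\in\R^{1+d}$ and $\eta\in\R^d\setminus\{0\}$. Then
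\[
\bigl(s,y,-\tfrac12\eta^2,\eta\bigr)\in\qWF(u_K)
\ \Longrightarrow\
(-s\eta,\eta)\in\HWF(\phi),
\]
and for $d=1$ the two conditions are equivalent.
\end{theorem}

\begin{corollary}
In Theorem~\ref{thm:1} let $d=1$, and let $\pm(r-s)>0$.
Then the conditions there hold exactly when $((r-s)\xi_\pm,\xi_\pm)\in\HWF(u(r))$.
\end{corollary}

\begin{proof}
Move the origin of time to $r$, and apply both theorems to the initial state $u(r)$.
\end{proof}

Section~\ref{sec:slice} contains the reduction to time-slices.
Theorems~\ref{thm:1} and \ref{thm:2} are proved in Sections~\ref{sec:first} and \ref{sec:second},
respectively.

\section{Reduction to time-slices}\label{sec:slice}

Here we remove $\tau$ from the problem.
The criterion is stated in Section~\ref{sec:crit}.
Section~\ref{sec:calc} collects the pseudodifferential tools for the whole paper,
and the criterion is proved in Section~\ref{sec:critproof}.

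\subsection{A criterion on time-slices}\label{sec:crit}

We use the two quantizations
\[
\Op(b)=b^{\mathrm W}(x,hp_x)\ \text{ on }\R^d,\qquad
\Opq(b)=b^{\mathrm W}(t,x,h^2p_t,hp_x)\ \text{ on }\R^{1+d},
\]
and $\|\cdot\|$ is the $L^2$ norm on the space in question.

\begin{proposition}\label{prop:slice}
Let Assumption~\ref{ass} hold, let $u$ solve \eqref{eq:S}, and let $\eta\ne0$.
The point $(s,y,-\tfrac12a_{ij}(s,y)\eta_i\eta_j,\eta)$ lies outside $\qWF(u)$ if and only if
there are a bounded open interval $I\ni s$ and $b\in\Cc(\R^{2d})$ with $b(y,\eta)\ne0$ such that
\begin{equation}
\int_I\|\Op(b)u(t)\|^2\,\dd t=\mathcal O(h^\infty).
\label{eq:slice}
\end{equation}
\end{proposition}

Taking $H=K$, we see that the proposition covers $u_K$ as well.

\subsection{Preliminaries}\label{sec:calc}

Symbols and distributions may depend on $h$ and on further parameters.
All bounds are understood to be uniform in these. We write
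\[
A\lesssim B\quad\text{if for every $N$ there is $C_N$ with }A\le C_N(B+h^N)\text{ for small }h.
\]
This relation is transitive.

An order function is a positive function $m$ with $m(X)\le C\jb{X-Y}^{C}m(Y)$,
and $S(m)$ is the class of symbols with $|\partial^\alpha b|\le C_\alpha m$ for all $\alpha$.
We need three standard facts, see \cite[Chapter~4]{Z}.
The first two hold for both quantizations.
\begin{enumerate}
\item[(a)]
If $b\in S(m)$ and $c\in S(m')$, the product of their quantizations has a symbol $b\#c$, and for every $N$
\[
b\#c=\sum_{j<N}h^jq_j+h^Nr_N,\quad q_j,r_N\in S(mm').
\]
Here $q_0=bc$, and each $q_j$ is a linear combination of products of a derivative of $b$ and a derivative of $c$.
For $\Op$ one has $q_1=\frac1{2\ii}\{b,c\}$, where
$\{b,c\}=\partial_\xi b\,\partial_xc-\partial_xb\,\partial_\xi c$.
\item[(b)]
Symbols in $S(1)$ give uniformly bounded operators on $L^2$.
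\item[(c)]
For $r\in\R$,
\begin{equation}
\ee^{\ii rK}\Op(b)\ee^{-\ii rK}=\Op\bigl(b(x+rh^{-1}\xi,\xi)\bigr).
\label{eq:egorov}
\end{equation}
\end{enumerate}
For $\Opq$ the pair $(t,\tau)$ has the parameter $h^2$ instead of $h$.
One obtains (a) by applying the usual expansion in $(x,\xi)$ and in $(t,\tau)$ successively,
and (b) by a dilation in $t$.
We also note that
\begin{equation}
h^2H(t)=\Op\bigl(\tfrac12a_{ij}\xi_i\xi_j+h^2\widetilde V\bigr),\quad
\widetilde V=V+\tfrac18\partial_i\partial_ja_{ij},
\label{eq:symbolH}
\end{equation}
and that $\widetilde V$ obeys the same bounds as $V$.

Let $\mathcal R$ be the intersection over all $N$ of the classes $S(\jb{(x,\xi)}^{-N})$ in the case of $\Op$,
and of the classes $S(\jb{(t,x,\xi)}^{-N})$ in the case of $\Opq$. No decay in $\tau$ is required.
Call $v$ \textit{admissible} if, in the case of $\Op$, it is bounded in some $\Sigma(-k)$,
or if, in the case of $\Opq$, it satisfies \eqref{eq:growth}.
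Such a $v$ is a finite sum of terms $x^\alpha p_x^\beta f$, respectively $\jb t^{k+1}x^\alpha p_x^\beta f$,
with $|\alpha|+|\beta|\le k$ and $f$ bounded in $L^2$.
Thus (a) and (b) give
\begin{equation}
\|\Op(r)v\|=\mathcal O(h^{-k})\quad\text{for every }r\in\mathcal R,
\label{eq:apriori}
\end{equation}
and likewise for $\Opq$.

\begin{lemma}\label{lem:ell}
Let $v$ be admissible, $b\in\mathcal R$, and $c\in S(m)$ with $m\ge1$.
\begin{enumerate}
\item
If $c=0$ near $\supp b$, then $\|\Op(b)\Op(c)v\|=\mathcal O(h^\infty)$.
\item
If $|c|\ge m/C$ on $\supp b$, then $\|\Op(b)v\|\lesssim\|\Op(c)v\|$.
This assertion holds for $\Opq$ too.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{1.}\ By (a), $b\#c\in h^N\mathcal R$ for every $N$. Now use \eqref{eq:apriori}.

\smallskip\noindent
\textit{2.}\ The quotient $e=b/c$, extended by zero, lies in $m^{-1}\mathcal R\subset S(1)$.
By (a) we can write $b=e\#c+hb_1+h^Nr$ with $b_1,r\in\mathcal R$ and $\supp b_1\subset\supp b$. Hence
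\[
\|\Op(b)v\|\le C\|\Op(c)v\|+h\|\Op(b_1)v\|+Ch^{N-k}.
\]
The symbol $b_1$ satisfies the same hypotheses as $b$.
After $N$ repetitions, \eqref{eq:apriori} yields
$\|\Op(b)v\|\le C_N(\|\Op(c)v\|+h^{N-k})$.
The argument for $\Opq$ is identical.
\end{proof}

\subsection{Proof of the criterion}\label{sec:critproof}

\begin{proof}[Proof of Proposition~\ref{prop:slice}]
Put $\sigma=-\tfrac12a_{ij}(s,y)\eta_i\eta_j$ and $X_0=(s,y,\sigma,\eta)$.
For $\chi\in\Cc(\R)$ and $b\in\Cc(\R^{2d})$ the symbol $c=\chi(t)b(x,\xi)$ belongs to $\mathcal R$, and
\begin{equation}
\|\Opq(c)u\|^2=\int|\chi(t)|^2\|\Op(b)u(t)\|^2\,\dd t.
\label{eq:tensor}
\end{equation}

Suppose \eqref{eq:slice}, and take $\chi\in\Cc(I)$ with $\chi(s)=1$.
Then $c(X_0)\ne0$, so Lemma~\ref{lem:ell} gives
$\|\Opq(q)u\|\lesssim\|\Opq(c)u\|=\mathcal O(h^\infty)$
for every $q$ supported close enough to $X_0$. Thus $X_0\notin\qWF(u)$.

Conversely, let $q\in\Cc(\R^{2(1+d)})$ satisfy $q(X_0)\ne0$ and $\|\Opq(q)u\|=\mathcal O(h^\infty)$.
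By \eqref{eq:S} and \eqref{eq:symbolH} we also have $\Opq(P)u=0$, where
\[
P=\tau+\tfrac12a_{ij}\xi_i\xi_j+h^2\widetilde V\in S(m),\quad m=\jb\tau+\jb x+\jb\xi^2.
\]
Choose a small $\rho>0$, and then $\chi$ and $b$ equal to $1$ near $s$ and $(y,\eta)$,
with supports so small that on $\supp c$, for small $h$,
\[
|P-(\tau-\sigma)|\le\rho/2,\qquad
|q|\ge|q(X_0)|/2\ \text{ if }|\tau-\sigma|\le2\rho.
\]
Let $f\in\Cc(\R)$ be $1$ for $|\tau-\sigma|\le\rho$ and $0$ for $|\tau-\sigma|\ge2\rho$.
Then $|q|$ is bounded below on $\supp(f(\tau)c)$,
while $|P|\ge|\tau-\sigma|/2\ge m/C$ on $\supp((1-f(\tau))c)$.
Applying Lemma~\ref{lem:ell} to the two pieces of $c$, we obtain
\[
\|\Opq(c)u\|\lesssim\|\Opq(q)u\|+\|\Opq(P)u\|=\mathcal O(h^\infty).
\]
By \eqref{eq:tensor} this implies \eqref{eq:slice}.
\end{proof}

\section{Comparison with the free solution}\label{sec:first}

This section is devoted to Theorem~\ref{thm:1}.
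In Section~\ref{sec:red} we deduce it from an estimate between time-slices.
Section~\ref{sec:flow} deals with the classical flow, Section~\ref{sec:prop} with propagation along it,
and Section~\ref{sec:mainproof} completes the proof.
Throughout, $(s,y,\eta)\in\Omega_\pm$ with $\pm s<0$ is fixed,
and we put $z_0=(y,\eta)$ and $z_\pm=(x_\pm,\xi_\pm)$.

\subsection{Reduction of the first main result}\label{sec:red}

\begin{proposition}\label{prop:main}
In the following, $b,c\in\Cc(\R^{2d})$, and the estimates are uniform for $t$ in some neighborhood of $s$.
\begin{enumerate}
\item
For every $c$ with $c(z_\pm)\ne0$ there is $b$ with $b(z_0)\ne0$ such that
\[\|\Op(b)u(t)\|\lesssim\|\Op(c)u_K(t)\|.\]
\item
For every $b$ with $b(z_0)\ne0$ there is $c$ with $c(z_\pm)\ne0$ such that
\[\|\Op(c)u_K(t)\|\lesssim\|\Op(b)u(t)\|.\]
\end{enumerate}
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{thm:1} from Proposition~\ref{prop:main}]
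Square the two estimates, integrate them over a small interval around $s$,
and apply Proposition~\ref{prop:slice} to $u$ and to $u_K$.
\end{proof}

\begin{remark}
At $t=s$ the proposition is a version of Nakamura's theorem~\cite{N2} for time-dependent coefficients.
Knowing that theorem for each $t$ separately would not suffice,
since the symbols and the constants must not depend on $t$. We give a complete proof.
\end{remark}

\subsection{Classical flow in the interaction picture}\label{sec:flow}

We regard $(t,h)$, with $|t-s|\le|s|/2$, as parameters.
Let $T=-t/h$, and let $J$ be the closed interval with endpoints $0$ and $T$.
On $J$ we have $\pm\mu\ge0$ and $h\jb\mu\le C$. Set
\[
v(\mu)=\ee^{\ii h\mu K}u(t+h\mu)\quad\text{for }\mu\in J.
\]
By \eqref{eq:reg} this family is admissible, and
\[
v(0)=u(t),\qquad v(T)=u_K(t).
\]
By \eqref{eq:egorov} and \eqref{eq:symbolH} it solves $\ii h\partial_\mu v=L_\mu v$, where
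\begin{align*}
L_\mu&=\ee^{\ii h\mu K}h^2\bigl(H(t+h\mu)-K\bigr)\ee^{-\ii h\mu K}=\Op(\ell_\mu),\\
\ell_\mu(x,\xi)&=\tfrac12\bigl\{a_{ij}(t+h\mu,x+\mu\xi)-\delta_{ij}\bigr\}\xi_i\xi_j
+h^2\widetilde V(t+h\mu,x+\mu\xi).
\end{align*}
Let $\ell^0_\mu$ be the same expression with $(t,h)=(s,0)$.
Differentiating \eqref{eq:gamma}, we find that
\begin{equation}
\dot\gamma(\mu)=(\partial_\xi\ell^0_\mu,-\partial_x\ell^0_\mu)(\gamma(\mu)).
\label{eq:gammaeq}
\end{equation}

Using Lemma~\ref{lem:data}, fix a real $\psi\in\Cc(\R^d\times(\R^d\setminus\{0\}))$
that equals $1$ on an open neighborhood $Z$ of $\Gamma$, and define
\[
g_\mu=\psi\ell_\mu,\qquad G_\mu=\Op(g_\mu).
\]
There is $\kappa>0$ such that
\begin{equation}
\kappa\jb\mu\le\jb{x+\mu\xi}\le\kappa^{-1}\jb\mu\quad\text{for }(x,\xi)\in\supp\psi,\ \mu\in\R.
\label{eq:out}
\end{equation}
Thus the factor $\mu$ produced by a $\xi$-derivative is offset by the improved decay of the
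differentiated coefficient. For the potential we use in addition
$h^2\jb\mu^{1-\epsilon}\le C\jb\mu^{-1-\epsilon}$. This gives
\begin{equation}
|\partial_{x,\xi}^\alpha g_\mu|\le C_\alpha\jb\mu^{-1-\epsilon}\quad\text{for }\mu\in J,
\label{eq:L1}
\end{equation}
and the same bound for $\psi\ell^0_\mu$.
Let $\Phi_\mu$ be the Hamiltonian flow of $g_\mu$ from time $0$ to time $\mu\in J$.
It is a diffeomorphism of $\R^{2d}$, because $g_\mu$ is supported in a fixed compact set.

\begin{lemma}\label{lem:flow}
Each derivative of positive order of $\Phi_\mu$ and of $\Phi_\mu^{-1}$ is bounded uniformly in $(\mu,t,h)$.
Moreover, $\sup_{\mu\in J}|\Phi_\mu(z_0)-\gamma(\mu)|\to0$ as $(t,h)\to(s,0)$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:L1} is integrable on $\R$.
Hence the bounds follow by induction on the order from Gr\"onwall's inequality,
applied to the variational equations of the forward and the backward flow.
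Next, by \eqref{eq:gammaeq}, \eqref{eq:L1} and $\psi=1$ near $\Gamma$, the same inequality gives
\[
\sup_{\mu\in J}|\Phi_\mu(z_0)-\gamma(\mu)|
\le C\int_J\bigl|\nabla(\ell_\mu-\ell^0_\mu)(\gamma(\mu))\bigr|\,\dd\mu.
\]
The integrand is at most $C\jb\mu^{-1-\epsilon}$, and it tends to $0$ for each fixed $\mu$.
We conclude by dominated convergence.
\end{proof}

Let $\Lambda\ge1$ be a common Lipschitz constant of all $\Phi_\mu$ and $\Phi_\mu^{-1}$,
and let $D(z,\rho)$ denote the open ball with center $z$ and radius $\rho$.
Note that $\gamma(T)\to z_\pm$ as $(t,h)\to(s,0)$.
By Lemma~\ref{lem:flow}, for every sufficiently small $\rho>0$ there is a neighborhood of $(s,0)$
such that, for $(t,h)$ in it,
\begin{gather}
\Phi_\mu(D(z_0,\rho))\subset D(\gamma(\mu),2\Lambda\rho)\subset Z\quad\text{for all }\mu\in J,
\label{eq:tube}\\
D\bigl(z_\pm,\tfrac{\rho}{4\Lambda}\bigr)\subset\Phi_T\bigl(D(z_0,\tfrac\rho2)\bigr),\qquad
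\Phi_T(D(z_0,\rho))\subset D(z_\pm,2\Lambda\rho).
\label{eq:ends}
\end{gather}
From now on $(t,h)$ is restricted to such a neighborhood.
For $q\in\Cc(D(z_0,\rho))$ we write $q_\mu=q\circ\Phi_\mu^{-1}$. Then
\begin{equation}
q_\mu\in\mathcal R,\qquad\supp q_\mu\subset Z,\qquad\partial_\mu q_\mu+\{g_\mu,q_\mu\}=0.
\label{eq:transport}
\end{equation}

\subsection{Propagation estimate}\label{sec:prop}

We first check that $L_\mu$ may be replaced by $G_\mu$.
This needs an argument, since the derivatives of $\ell_\mu$ grow with $\mu$ where $x+\mu\xi$ is small.

\begin{lemma}\label{lem:cut}
For $q\in\Cc(D(z_0,\rho))$ one has $\|\Op(q_\mu)(L_\mu-G_\mu)v(\mu)\|=\mathcal O(h^\infty)$.
\end{lemma}

\begin{proof}
Let $\theta\in C^\infty(\R)$ be $0$ on $(-\infty,\kappa/3]$ and $1$ on $[\kappa/2,\infty)$.
Set $\theta_\mu(x)=\theta(\jb x/\jb\mu)$ and $\Theta_\mu=\ee^{\ii h\mu K}\theta_\mu\ee^{-\ii h\mu K}$, and split
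\[
(L_\mu-G_\mu)v=(1-\Theta_\mu)L_\mu v+(\Theta_\mu L_\mu-G_\mu)v.
\]
We have $|\partial^\alpha\theta_\mu|\le C_\alpha\jb\mu^{-|\alpha|}$,
and $\jb x\ge\kappa\jb\mu/3$ on $\supp\theta_\mu$.
Therefore the symbol of the differential operator $\theta_\mu h^2(H(t+h\mu)-K)$
is a polynomial of degree at most two in $\xi$ whose coefficients $f$ satisfy
\[
|\partial^\alpha f(x)|\le C_\alpha\jb\mu^{-|\alpha|}(1+h^2\jb x).
\]
Where $\jb x>\kappa\jb\mu/2$, it agrees with the symbol of $h^2(H(t+h\mu)-K)$.
Conjugation by $\ee^{\ii h\mu K}$ substitutes $x+\mu\xi$ for $x$.
Hence the symbols of $1-\Theta_\mu$ and $\Theta_\mu L_\mu-G_\mu$ lie in $S(\jb{(x,\xi)}^3)$ uniformly,
and by \eqref{eq:out} both vanish on $Z$.
Finally, $v$ is admissible, and so is
$L_\mu v=\ee^{\ii h\mu K}h^2(H(t+h\mu)-K)u(t+h\mu)$, which is bounded in $\Sigma(-k-2)$.
Assertion~1 of Lemma~\ref{lem:ell} thus applies to both terms.
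\end{proof}

\begin{lemma}\label{lem:prop}
Let $q,\widetilde q\in\Cc(D(z_0,\rho))$ with $\widetilde q=1$ near $\supp q$.
Then, uniformly in $\mu,\nu\in J$ and in $t$,
\[
\|\Op(q_\mu)v(\mu)\|\lesssim\|\Op(\widetilde q_\nu)v(\nu)\|.
\]
\end{lemma}

\begin{proof}
Put $Q_\mu=\Op(q_\mu)$. The equation for $v$ gives
\begin{equation}
(\ii h\partial_\mu-G_\mu)(Q_\mu v)
=\bigl(\ii h(\partial_\mu Q_\mu)+[Q_\mu,G_\mu]\bigr)v+Q_\mu(L_\mu-G_\mu)v.
\label{eq:energy}
\end{equation}
In the symbol of $\ii h(\partial_\mu Q_\mu)+[Q_\mu,G_\mu]$
the terms of order $h$ cancel by \eqref{eq:transport}.
By (a) and \eqref{eq:L1} this symbol therefore has, for every $N$, the form
\[
h^2\jb\mu^{-1-\epsilon}e+h^Nr,\qquad e,r\in\mathcal R,\quad\supp e\subset\supp q_\mu.
\]
Since $\widetilde q_\mu=1$ on $\supp e$,
Lemmas~\ref{lem:ell} and \ref{lem:cut} and \eqref{eq:apriori} show that
\[
\|(\ii h\partial_\mu-G_\mu)(Q_\mu v)\|\lesssim h^2\jb\mu^{-1-\epsilon}\|\Op(\widetilde q_\mu)v(\mu)\|.
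\]
The operator $G_\mu$ is bounded and self-adjoint,
so $h\bigl|\frac{\dd}{\dd\mu}\|Q_\mu v\|\bigr|$ is at most the norm of \eqref{eq:energy} almost everywhere.
We integrate from $\nu$ to $\mu$, recalling that $J$ has length $\mathcal O(h^{-1})$.
With $n(q)=\sup_{\mu\in J}\|\Op(q_\mu)v(\mu)\|$, the result is
\begin{equation}
n(q)\lesssim\|\Op(q_\nu)v(\nu)\|+h\,n(\widetilde q).
\label{eq:step}
\end{equation}

Given $N$, choose $q=q^0,q^1,\dots,q^N=\widetilde q$ in $\Cc(D(z_0,\rho))$
with $q^{j+1}=1$ near $\supp q^j$, and apply \eqref{eq:step} to each consecutive pair.
For $j<N$, Lemma~\ref{lem:ell} gives
$\|\Op(q^j_\nu)v(\nu)\|\lesssim\|\Op(\widetilde q_\nu)v(\nu)\|$. Hence
\[
n(q)\lesssim\|\Op(\widetilde q_\nu)v(\nu)\|+h^Nn(\widetilde q).
\]
By \eqref{eq:apriori} the last term is $\mathcal O(h^{N-k})$, and $N$ is arbitrary.
\end{proof}

\subsection{Proof of the main proposition}\label{sec:mainproof}

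\begin{proof}[Proof of Proposition~\ref{prop:main}]
For small $\rho$ take $q,\widetilde q$ as in Lemma~\ref{lem:prop} with $q=1$ on $D(z_0,\rho/2)$.

\smallskip\noindent
\textit{1.}\ Let $\rho$ be so small that $|c|\ge|c(z_\pm)|/2$ on $D(z_\pm,2\Lambda\rho)$.
This ball contains $\supp\widetilde q_T$ by \eqref{eq:ends}.
Lemma~\ref{lem:prop} with $(\mu,\nu)=(0,T)$ and Lemma~\ref{lem:ell} give
\[
\|\Op(q)u(t)\|\lesssim\|\Op(\widetilde q_T)u_K(t)\|\lesssim\|\Op(c)u_K(t)\|,
\]
so we may take $b=q$.

\smallskip\noindent
\textit{2.}\ Let $\rho$ be so small that $|b|\ge|b(z_0)|/2$ on $D(z_0,\rho)$,
and take any $c\in\Cc(D(z_\pm,\rho/(4\Lambda)))$ with $c(z_\pm)\ne0$.
Then $q_T=1$ on $\supp c$ by \eqref{eq:ends}.
The same lemmas, now with $(\mu,\nu)=(T,0)$, give
\[
\|\Op(c)u_K(t)\|\lesssim\|\Op(q_T)u_K(t)\|\lesssim\|\Op(\widetilde q)u(t)\|\lesssim\|\Op(b)u(t)\|.
\qedhere
\]
\end{proof}

\section{Comparison with the initial state}\label{sec:second}

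It remains to prove Theorem~\ref{thm:2}.
Both implications come from Proposition~\ref{prop:slice} and the identity \eqref{eq:egorov}.
The reason for the converse is that on the line the time a free particle spends
in a given interval depends only on its speed.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Suppose first that $(-s\eta,\eta)\notin\HWF(\phi)$, and let $c$ be a symbol as in the definition.
Put $c_t(x,\xi)=c(hx-t\xi,\xi)$, which lies in $S(1)$ uniformly for bounded $t$.
By \eqref{eq:egorov},
\[
\|\Op(c_t)u_K(t)\|=\|c^{\mathrm W}(hx,hp_x)\phi\|=\mathcal O(h^\infty).
\]
For $t$ near $s$ and small $h$, the function $|c_t|$ is bounded below on a fixed neighborhood of $(y,\eta)$.
If $b$ is supported there, Lemma~\ref{lem:ell} gives $\|\Op(b)u_K(t)\|=\mathcal O(h^\infty)$
uniformly for $t$ near $s$.
By Proposition~\ref{prop:slice}, $(s,y,-\tfrac12\eta^2,\eta)\notin\qWF(u_K)$.

Now let $d=1$ and $(s,y,-\tfrac12\eta^2,\eta)\notin\qWF(u_K)$.
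Take $b$ and $I$ satisfying \eqref{eq:slice} for $u_K$.
Choose $\omega\in\Cc(\R)$ supported near $y$ with $\int\omega=1$,
and $c\in\Cc(\R^2)$ supported near $(-s\eta,\eta)$ with $c(-s\eta,\eta)\ne0$. Set
\[
q_t(x,\xi)=|\xi|\,\omega(x)\,c(hx-t\xi,\xi).
\]
On $\supp q_t$ the point $(x,\xi)$ is close to $(y,\eta)$, and $hx-t\xi$ is close to $-s\eta$.
Since $\eta\ne0$, small enough supports of $\omega$ and $c$ ensure the following for small $h$:
the symbol $q_t$ vanishes unless $t\in I$, it lies in $\mathcal R$ uniformly,
and $|b|\ge|b(y,\eta)|/2$ on its support. Moreover,
\[
\int_\R q_t(x+th^{-1}\xi,\xi)\,\dd t
=c(hx,\xi)\int_\R|\xi|\,\omega(x+th^{-1}\xi)\,\dd t=h\,c(hx,\xi).
\]
In view of \eqref{eq:egorov}, this is the exact formula
\[
h\,c^{\mathrm W}(hx,hp_x)\phi=\int_I\ee^{\ii tK}\Op(q_t)u_K(t)\,\dd t.
\]
By Lemma~\ref{lem:ell}, the Cauchy--Schwarz inequality and \eqref{eq:slice},
\[
h\|c^{\mathrm W}(hx,hp_x)\phi\|\lesssim\int_I\|\Op(b)u_K(t)\|\,\dd t=\mathcal O(h^\infty).
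\]
Hence $(-s\eta,\eta)\notin\HWF(\phi)$.
\end{proof}

\end{document}
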